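\documentclass[12pt, authoryear]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, booktabs, enumitem, geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\hfill $\square$ \par}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Optimal Clock Auctions: Why Istanbul Has It Almost Right}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sale of a perishable good with a price clock that takes time to move, and we optimize over all auctions that such a clock can run. With a linear time cost and any log-concave value density, we find the revenue-maximizing auction. It is the Istanbul Flower Auction with a reserve price and one new feature: a band of bidder types enters a lottery at the starting price. The band is not special to linear costs. For general time costs and value densities, and for welfare as well as revenue, an optimal auction has a descending regime, a posted-price regime and an ascending regime, the posted-price regime is always used, and no auction that sells only to the highest bidder is optimal. In the linear case, the Istanbul format with a reserve loses only a third-order amount in the time cost.
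\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Auction theory offers a complete answer to the question of how to sell one item when the sale takes no time \citep{myerson1981}. Markets for flowers and fish face a harder question. Their prices are found by a moving clock, and the good deteriorates while the clock moves. Revenue equivalence then fails, because two payment rules with the same expected price can require different amounts of travel.

These markets have developed different formats. The Dutch auction searches downward from a high price, and the English auction searches upward from a low one. The Istanbul Flower Auction starts in between, descending if nobody accepts the starting price and ascending otherwise. \citet{hafalir2024} show that, with a convex time cost, this hybrid earns more than the two classical formats. Their comparison involves three auctions. A clock could also pause, reverse, randomize, or respond to arbitrary messages, and it has not been known what the best use of it is.

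In this paper, we optimize over all of these possibilities. We require only that the price move at bounded speed from an announced starting price, that only the buyer pay, and that she be free to refuse the purchase.

Our main result (Proposition~\ref{prop:linear}) identifies the revenue-maximizing auction for a linear time cost, any number of bidders and any log-concave density. At the starting price, each bidder chooses to \emph{wait}, \emph{bid} or \emph{raise}. If anyone raises, an English auction follows. If there are bids but no raise, the item goes at once to a randomly chosen bidder among those who bid. If everyone waits, a Dutch auction with a reserve price follows. No reversal of the clock and no richer communication can improve on this format.

The lottery is needed quite generally. For nonlinear time costs, arbitrary continuous positive densities and any objective between revenue and welfare, an optimal auction sells to an interval of types at the starting price without moving the clock. Lower types buy weakly below that price and higher types weakly above it. Consequently, no auction that sells only to the highest bidder is optimal (Proposition~\ref{prop:shape}). The curvature of the time cost decides how prices are set on either side. Under standard convex costs the English phase of the Istanbul format is exactly optimal, while under concave costs winners should pay their own bids (Proposition~\ref{prop:curved}).

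We also measure what simplicity costs. With a linear time cost at rate $\mu$, the Istanbul Flower Auction with a reserve and no lottery is within $O(\mu^3)$ of the optimum. With exponential or hyperbolic discounting at rate $\mu$, the lottery format with a slightly slowed clock earns a fraction $1-O(\mu^2)$ of the optimum (Proposition~\ref{prop:approx}).

Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} defines clock auctions and reduces their design to a convex program for each starting price. Section~\ref{sec:anal} contains the results, Section~\ref{sec:num} works out an example, and Section~\ref{sec:concl} concludes. Proofs are collected in the Appendix.

\section{Literature Review}\label{sec:lit}

Several papers study time costs within a given format. \citet{carare2005}, \citet{katok2008} and \citet{shneyerov2014} consider the speed of a Dutch clock. \citet{andersson2013} compare the number of rounds in hybrid and one-directional auctions, and \citet{nelson2026} optimize reimbursements in a costly ascending auction. \citet{correa2018} solve for an optimal mechanism with impatient buyers, but in their model an immediate sale is possible at any price. Here delay is forced by the distance between the final price and the starting price.

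Our methods build on the reduced-form approach of \citet{maskin1984}, \citet{matthews1984} and \citet{border1991}, and on ironing \citep{myerson1981,bulow1989}. \citet{andreyanov2026} use reduced forms to treat objectives that are nonlinear in winning probabilities. Pooling caused by a constraint on payments is familiar from auctions with budgets \citep{laffont1996,pai2014}. Rights to withdraw are studied by \citet{krahmer2015}, and \citet{honarvar2026} relate them to the convex order in an assignment problem. The supporting-function argument in Proposition~\ref{prop:curved} is borrowed from \citet{dworczak2019}.

The closest papers are \citet{hafalir2023}, on the Honolulu--Sydney fish auction, and \citet{hafalir2024}, whose preferences and clock we adopt. Both compare particular formats. We let the format vary freely, and we construct the equilibrium of the proposed auction instead of assuming that it exists. Unlike \citet{hafalir2024}, we allow the item to go unsold.\footnote{If the good eventually becomes worthless, a seller who must sell can reproduce a reserve price by waiting until then and giving it away.}

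\section{Model}\label{sec:model}

One item is offered to $n\ge2$ bidders. Their values are independent draws from a distribution $F$ on $[0,1]$ with a continuous, strictly positive density $f$. We write $G=F^{n-1}$. A bidder with value $v$ who buys at price $p$ at time $t$ obtains $c(t)v-p$, and the others obtain zero. The function $c:[0,\infty)\to[0,1]$ is nonincreasing with $c(0)=1$. On $[0,1]$ it is continuously differentiable with $-1<c'<0$.

The designer maximizes expected revenue plus $\theta$ times the bidders' total expected utility, where $\theta\in[0,1]$. Thus $\theta=0$ gives the auctioneer's utility and $\theta=1$ gives social welfare.

\subsection{Formal Description of Clock Auctions}

A \emph{clock auction} is any game, together with a Bayes--Nash equilibrium, that obeys three rules.
\begin{enumerate}[label={(\arabic*)}]
\item A starting price $s\in[0,1]$ is announced before any bidder acts.
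\item The price stays in $[0,1]$ and changes at speed at most one. The item is sold at the current price or not at all. A sale therefore satisfies $t\ge|p-s|$.
\item Only the buyer pays. After seeing $p$ and $t$, she may refuse the purchase and obtain zero.
\end{enumerate}
Messages and chance moves are unrestricted and take no time. Neither the game nor the equilibrium has to be symmetric.

\subsection{Incorporating Time Costs}

A sale at $(p,t)$ delivers $c(t)$ units of fresh good at the \emph{effective price} $y=p/c(t)$ per unit, and the buyer obtains $c(t)(v-y)$. For $y\in[0,1]$, let $m(y)$ be the unique solution in $[0,1]$ of
\[
m=y\,c(|m-s|),\qquad\text{and let}\qquad \kappa_s(y)=\frac1{c(|m(y)-s|)}.
\]
The function $m$ is increasing and $m(s)=s$. For $y\ge s$, it gives the price at which type $y$ leaves an English auction that starts at $s$. The number $\kappa_s(y)$ is the amount of the item used up in delivering one fresh unit at effective price $y$.

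\begin{lemma}\label{lem:kappa}
\begin{enumerate}[label={(\alph*)}]
\item A sale at effective price $y\in[0,1]$ satisfies $1/c(t)\ge\kappa_s(y)$, with equality if the clock runs straight to $m(y)$.
\item $\kappa_s(y)$ is continuous in $(s,y)$. There are $\gamma,\Gamma>0$, depending only on $c$, such that $|\kappa_s(y)-\kappa_{s'}(y)|\le\Gamma|s-s'|$ always, and
\[
\kappa_{s'}(y')\le\kappa_s(y)-\gamma\big(|y-s|-|y'-s'|\big)
\]
if either $s'\ge s$ and $0\le y'-s'\le y-s$, or $s'\le s$ and $0\le s'-y'\le s-y$.
\item $\kappa_s(y)/(1-y)$ is increasing on $[0,1)$.
\end{enumerate}
\end{lemma}

In particular, $\kappa_s(y)\ge1+\gamma|y-s|$, so $\kappa_s$ has a kink at its minimum $\kappa_s(s)=1$.

For a finite measure $\xi$ on $[0,1)$, let $|\xi|$ be its mass and $\bar y(\xi)$ its mean. Write $\rho\preceq\xi$ if $\rho$ is a mean-preserving contraction of $\xi$. This means that the two have equal mass and mean, and $\int(x-y)_+\,d\rho(y)\le\int(x-y)_+\,d\xi(y)$ for all $x$. Define
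\[
K_s(\xi)=\min_{\rho\preceq\xi}\int\kappa_s\,d\rho .
\]

\begin{lemma}\label{lem:K}
\begin{enumerate}[label={(\alph*)}]
\item The minimum is attained. Every minimizer is supported on $[s,1]$ if $\bar y(\xi)\ge s$, and on $[0,s]$ if $\bar y(\xi)\le s$. The function $K$ is lower semicontinuous in $(s,\xi)$, and it is positively homogeneous and subadditive in $\xi$. If $\xi\preceq\xi'$, then $K_s(\xi')\le K_s(\xi)$. Also,
\[
|\xi|+\gamma\Big|\int(y-s)\,d\xi\Big|\le K_s(\xi)\le|\xi|/c(1).
\]
\item Removing mass from the top of $\xi$ does not increase $K_s(\xi)$.
\item $|K_s(\xi)-K_{s'}(\xi)|\le\Gamma|s-s'|\,|\xi|$. If $s'$ lies between $s$ and $\bar y(\xi)$, then $K_{s'}(\xi)\le K_s(\xi)-\gamma|s-s'|\,|\xi|$.
\end{enumerate}
\end{lemma}

\subsection{Equilibrium Behavior}

A bidder's equilibrium utility is convex in her value, so it can be described by a measure $\nu$ on $[0,1)$. Let $\nu_v$ be the restriction of $\nu$ to $[0,v]$, and set
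\[
U(v)=\int(v-y)_+\,d\nu(y),\qquad Q(v)=|\nu_v|,\qquad q(v)=K_s(\nu_v).
\]
Here $U$ is her utility and $Q$ is the amount of fresh good she expects to receive. The function $q$ will be the smallest winning probability that can deliver this. Write $S_x[g]=\int_x^1g\,dF$. We call the pair $(s,\nu)$ \emph{feasible} if
\begin{equation}\label{eq:border}
S_x[q]\le S_x[G]\qquad\text{for all }x\in[0,1).
\end{equation}
Finally, let
\[
J(y)=y\,(1-F(y))+\theta\int_y^1(1-F(x))\,dx .
\]

\begin{proposition}\label{prop:reduce}
\begin{enumerate}[label={(\alph*)}]
\item Every clock auction with starting price $s$ has objective value $n\int J\,d\nu$ for some feasible pair $(s,\nu)$. For almost every $v$, $q(v)$ is at most the winning probability of type $v$, averaged over bidders.
\item Every feasible pair arises from a symmetric clock auction in which type $v$ wins with probability $q(v)$ and the clock runs straight to the final price.
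\item The maximum of $\int J\,d\nu$ over feasible pairs is attained.
\end{enumerate}
\end{proposition}

For a fixed $s$, the design problem is thus to maximize a linear function of $\nu$ over a convex set. A maximizer in (c) is called an \emph{optimal pair}.

\subsection{Dutch, English and Flower Auctions}

The \emph{flower auction with a lottery} has a starting price $s$, a reserve price below $s$, and a raise price $e\ge s$. At time zero, bidders simultaneously choose to wait, bid or raise.
\begin{enumerate}[label={(\arabic*)}]
\item If everyone waits, the price falls until a bidder stops the clock and buys. There is no sale below the reserve price.
\item If someone bids and nobody raises, one of those who bid is drawn uniformly and buys at price $s$ at time zero.
\item If someone raises, the price moves up to $e$. From there it keeps rising until only one of those who raised remains, and she buys.
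\end{enumerate}
Setting $e=s$ and deleting the option to bid gives the Istanbul Flower Auction with a reserve. Without a reserve, its cases $s=1$ and $s=0$ are the Dutch and English auctions. The right to refuse does not disturb the equilibria of these formats, since it adds nothing to not stopping a descending clock or to leaving an ascending one.

\section{Auction Characteristics Analysis}\label{sec:anal}

\subsection{The shape of an optimal auction for any time cost}

Our first result needs no assumption on the curvature of $c$ or the regularity of $F$.

\begin{proposition}\label{prop:shape}
For every optimal pair $(s,\nu)$, there are cutoffs $s\le a<b\le1$ such that the auction of Proposition~\ref{prop:reduce}(b) has the following properties.
\begin{enumerate}[label={(\alph*)}]
\item A winner with value below $a$ pays at most $s$.
\item All types in $[a,b)$ win with the same probability $k>0$, and they buy at price $s$ at time zero.
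\item A winner with value in $[b,1)$ pays at least $s$.
\end{enumerate}
Moreover, no clock auction that sells only to a highest-value bidder is optimal.
\end{proposition}

The last statement covers the symmetric equilibria of the Dutch, English and Istanbul auctions, with any starting and reserve prices. The reason is the kink in $\kappa_s$. Consider the types whose average effective price is close to $s$. Separating them moves the clock a little in each direction. Pooling a narrow band of them saves more in time than it loses through misallocation.

\subsection{Optimality of the flower auction with a lottery}

We obtain an explicit solution for the linear time cost, which is the specification in all the numerical work of \citet{hafalir2024}.

\begin{assumption}\label{ass:lin}
The objective is revenue, $c(t)=1-\mu t$ on $[0,1]$ for some $\mu\in(0,1)$, and $f$ is continuously differentiable and log-concave.
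\end{assumption}

Under this assumption,
\[
\kappa_s=\max\{\kappa_-,\kappa_+\},\qquad \kappa_\pm(y)=\frac{1\pm\mu y}{1\pm\mu s},
\]
and $\kappa_+-\kappa_-$ has the sign of $y-s$. Myerson's revenue curve $J$ is replaced by two curves, one for each direction of the clock. Given a dividing value $d\in[s,1]$, define
\begin{equation}\label{eq:curves}
H(y)=\frac{J(y)}{\kappa_+(y)},\qquad A=H(d),\qquad L(y)=A+\frac{J(y)-A\kappa_+(y)}{\kappa_-(y)}.
\end{equation}
The corresponding virtual values are $\Lambda_+=-H'/f$ and $\Lambda_-=-L'/f$.

\begin{lemma}\label{lem:regular}
Under Assumption~\ref{ass:lin}, both $\Lambda_+$ and $\Lambda_-$ have derivative at least $(1-\mu)^2$ on $[0,1]$, and both are negative at $0$. Also $0<\Lambda_+(1)\le1$ and $\Lambda_-(d)=\Lambda_+(d)\,\kappa_+(d)/\kappa_-(d)$.
\end{lemma}

The relevant virtual value is $\Lambda_-$ below $d$ and $\Lambda_+$ above $d$. It jumps down at $d$, and so it must be ironed even though $F$ is regular. The reserve type $r$, the ironed interval $[a,b]$ and the ironed level $\lambda$ satisfy
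\begin{equation}\label{eq:iron}
\begin{gathered}
\Lambda_-(r)=0,\qquad \Lambda_-(a)=\lambda,\qquad L(a)-H(b)=\lambda\,[F(b)-F(a)],\\
\Lambda_+(b)=\lambda\quad\text{or}\quad b=1\text{ and }\Lambda_+(1)\le\lambda .
\end{gathered}
\end{equation}
Let $k$ be the average of $G$ over $[a,b]$ with respect to $F$. The value of $d$ is chosen so that the pooled types pay exactly the starting price:
\begin{equation}\label{eq:balance}
k(a-s)=U_r(a),\qquad\text{where}\quad U_r(v)=(1-\mu s)(1-\mu v)\int_r^v\frac{G(x)}{(1-\mu x)^2}\,dx .
\end{equation}
We can now state the main result.

\begin{proposition}\label{prop:linear}
Under Assumption~\ref{ass:lin}, a flower auction with a lottery maximizes revenue among all clock auctions. At any optimal starting price $s$, equations \eqref{eq:iron} and \eqref{eq:balance} have a solution with $0<r<s<a<d<b\le1$. Set the reserve price to $m(r)$ and the raise price to
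\[
e=s+\frac{(b-s)\,(1-k/G(b))}{1+\mu b},
\]
omitting the option to raise if $b=1$. Then the following strategies form an equilibrium that attains the maximum.
\begin{enumerate}[label={(\alph*)}]
\item Types below $r$ wait and never stop the clock.
\item Types $v\in[r,a)$ wait and stop the clock at $\big[(1-\mu s)v-U_r(v)/G(v)\big]/(1-\mu v)$.
\item Types in $[a,b)$ bid.
\item Types $v\ge b$ raise and leave at $m(v)$.
\end{enumerate}
\end{proposition}

\begin{remark}
The upper bound behind Proposition~\ref{prop:linear} does not need the right to refuse. Ordinary incentive compatibility and interim participation give $U$ and $Q$ as above, with expected payment $P=\int y\,d\nu_v$. If $\pi$ is the winning probability, then $t\ge|p-s|$ gives $Q\le\pi-\mu|P-s\pi|$. This is equivalent to $\pi\ge\int\kappa_\pm\,d\nu_v$ for both signs, which together with \eqref{eq:border} is all that the bound uses.
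\end{remark}

\subsection{Curved time costs}

When $c$ is not linear, the dispersion of prices on each side of $s$ also matters.

\begin{proposition}\label{prop:curved}
Let $c$ be twice continuously differentiable on $[0,1]$, and let $(s,\nu)$, $b$ and $k$ be as in Proposition~\ref{prop:shape}.
\begin{enumerate}[label={(\alph*)}]
\item If $c$ is concave, the optimum is attained by charging a winner of type $v$ the price $m(\bar y(\nu_v))$, which depends only on her own value.
\item If $c$ is convex, the optimum is attained with the following prices. A type $v\le s$ buys at $m(y)$ with probability $dq(y)$, for $y\le v$. A type $v\ge b$ buys at $s$ with probability $k$, and at $m(y)$ with probability $dq(y)$, for $y\in[b,v]$.
\item Suppose that $c$ and $1/c$ are convex, $\theta=0$, and $v-(1-F(v))/f(v)$ has a positive continuous derivative. Then $q=G$ on $[b,1)$. Hence the highest bidder wins whenever her value exceeds $b$. If the second-highest value $x$ also exceeds $b$, she can be charged $m(x)$, as in the English phase.
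\end{enumerate}
\end{proposition}

Exponential and hyperbolic discounting satisfy the conditions on $c$ in (c). Under these costs, the English phase of the Istanbul format remains optimal. For low types, part (b) replaces the Dutch payment rule by a second-price rule.

\subsection{The performance of simple formats}

\begin{proposition}\label{prop:approx}
Let the objective be revenue, and let $f$ be continuously differentiable and log-concave, with maximum $\bar f$.
\begin{enumerate}[label={(\alph*)}]
\item If $c(t)=1-\mu t$ on $[0,1]$, some Istanbul Flower Auction with a reserve has an equilibrium whose revenue falls short of the optimum by at most
\[
8n(n-1)\bar f^{\,2}\mu^3/(1-\mu)^7 .
\]
\item If $c$ is convex on $[0,\infty)$ and tends to zero, a flower auction with a lottery and a suitably slowed clock earns at least the fraction $(1+c'(0))/c(1)$ of the optimum.
\end{enumerate}
\end{proposition}

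The fraction in (b) is $(1-\mu)e^{\mu}$ for $c(t)=e^{-\mu t}$, and $1-\mu^2$ for $c(t)=1/(1+\mu t)$.

\section{Numerical Analysis}\label{sec:num}

This section is an illustration and is not used in the proofs. For uniform values, the virtual values are
\[
\Lambda_+(y)=\frac{1+\mu s}{\mu}\Big[1-\frac{1+\mu}{(1+\mu y)^2}\Big],\qquad
\Lambda_-(y)=\frac{1-\mu s}{\mu}\Big[\frac{(1-\mu r)^2}{(1-\mu y)^2}-1\Big],
\]
where $(1-\mu r)^2=1-\mu+2\mu^2d(1-d)/(1+\mu d)$. Take $n=2$ and $\mu=0.5$, the example of \citet{hafalir2024}. Solving \eqref{eq:iron} and \eqref{eq:balance} numerically, the best starting price is about $0.57$. Table~\ref{tab:ex} describes the resulting auction.

\begin{table}[h]\small\centering
\caption{The optimal auction with two uniform bidders and $c(t)=1-0.5t$}\label{tab:ex}
\begin{tabular}{lll}
\toprule
Highest value & Her action & Price\\
\midrule
below $0.51$ & wait & no sale\\
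$0.51$ to $0.77$ & wait, then stop the clock & $0.49$ to $0.55$\\
$0.77$ to $0.85$ & bid & $0.57$\\
above $0.85$ & raise & $0.58$ or more\\
\bottomrule
\end{tabular}
\end{table}

Expected revenue is about $0.411$, against $5/12\approx0.417$ for the optimal auction without time costs. The Istanbul Flower Auction with a reserve comes within about $0.0001$ of the optimum. Without a reserve, \citet{hafalir2024} report $0.338$. In this example, almost all of the available improvement comes from the reserve price and the accompanying change in the starting price.

\section{Conclusion}\label{sec:concl}

The Istanbul format is close to the best use of a price clock. With a linear time cost and log-concave values, a reserve price and a lottery at the starting price make it optimal among all clock auctions, and the lottery contributes only a third-order gain. For other time costs, the optimal auction still chooses one direction at the outset and still pools a band of types at the starting price.

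For nonlinear costs we have not obtained the whole allocation rule in closed form. It is determined by the program in Proposition~\ref{prop:reduce}, and our exact implementation uses reports made at time zero. An explicit solution for those costs, and the case of several lots sold on one clock, remain open.

\appendix
\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
Let $\ell=\max_{[0,1]}|c'|<1$. The function $w\mapsto s+w-y\,c(|w|)$ has difference quotients in $[1-\ell,2]$ on $[-1,1]$. It is nonpositive at $-s$ and nonnegative at $1-s$. Its unique zero is $w=m(y)-s$, which has the sign of $y-s$.

(a) Let $p=y\,c(t)$ and $t\ge|p-s|$. If $t<|w|$, then
\[
|w|-t\le|m(y)-p|=y\,|c(|w|)-c(t)|\le\ell\,(|w|-t),
\]
which is impossible. So $t\ge|w|$ and $c(t)\le c(|w|)$.

(b) Let $w'$ be the zero for $(s',y')$, and put $E=(y'-y)c(|w|)-(s'-s)$. The function for $(s',y')$ takes the value $-E$ at $w$. Hence $w'-w$ has the sign of $E$, and
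\[
|E|/2\le|w'-w|\le|E|/(1-\ell).
\]
The derivative of $1/c$ on $[0,1]$ lies between two positive constants, so continuity and the Lipschitz bound follow. In the first of the two cases, put $\delta=(y-s)-(y'-s')\ge0$. Then
\[
E=-c(|w|)\,\delta-(1-c(|w|))(s'-s)\le-c(1)\delta ,
\]
so $0\le w'\le w-c(1)\delta/2$. The second case is symmetric.

(c) We have $(1-y)/\kappa_s(y)=c(|m(y)-s|)-m(y)$. This decreases in $m(y)$, which increases in $y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
(a) The relation $\preceq$ is closed under weak convergence, and $\kappa$ is jointly continuous. Compactness gives attainment and lower semicontinuity. If $\rho$ has mass on both sides of $s$, merge a portion from each side into an atom at $s$. This is a contraction and strictly lowers the cost, which proves the claim about supports. Homogeneity, subadditivity and monotonicity hold because $\preceq$ is preserved by scaling and addition and is transitive. The bounds follow from $1+\gamma|y-s|\le\kappa_s(y)\le1/c(1)$.

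(b) Write $\xi=\xi'+\xi''$, where $\xi''$ is the removed part and lies weakly above $\xi'$. Normalize $|\xi|=1$ and let $\rho$ be a minimizer for $\xi$. By the theorem of \citet{strassen1965}, $\rho\preceq\xi$ implies that there are random variables $X\sim\xi$ and $Y\sim\rho$ with $\mathbb E[X\mid Y]=Y$. Enlarge the probability space by an event $B$ such that the law of $X$ on $B$ is $\xi'$. Put $w=\Pr(B\mid Y)$ and, where $w>0$, put $Y'=\mathbb E[X\mid Y,B]$. The law of $Y'$ on $B$ is a contraction of $\xi'$. Moreover, $Y'\le Y$ and $1-Y\ge w(1-Y')$. By Lemma~\ref{lem:kappa}(c),
\[
w\,\kappa_s(Y')\le(1-Y)\frac{\kappa_s(Y')}{1-Y'}\le\kappa_s(Y).
\]
Taking expectations gives $K_s(\xi')\le K_s(\xi)$.

(c) The first claim follows from Lemma~\ref{lem:kappa}(b). For the second, suppose $s<s'\le\bar y=\bar y(\xi)$; the other case is symmetric. Take a minimizer $\rho$, which is supported on $[s,1]$, and put $\alpha=(s'-s)/(\bar y-s)$. The map $y\mapsto y'=y+\alpha(\bar y-y)$ sends $\rho$ to a contraction of $\rho$, and $y'-s'=(1-\alpha)(y-s)$. Hence $\kappa_{s'}(y')\le\kappa_s(y)-\gamma\alpha(y-s)$. Integrating against $\rho$ gives the claim.
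\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
(a) Sales with $c(t)=0$ give zero to everyone and can be ignored. For bidder $i$ of type $v$, define
\[
\rho_{i,v}(B)=\mathbb E\big[c(t)\,\mathbf 1\{i\text{ buys and }p/c(t)\in B\}\mid v_i=v\big].
\]
Since she can refuse, this measure is supported on $[0,v]$. Her expected payment is $\int y\,d\rho_{i,v}$. By Lemma~\ref{lem:kappa}(a), her winning probability $\pi_i(v)$ is at least $\int\kappa_s\,d\rho_{i,v}$.

Type $x$ can imitate type $v$ and refuse every unprofitable purchase. Her equilibrium utility therefore satisfies
\begin{equation}\label{eq:ic}
U_i(x)\ge\int(x-y)_+\,d\rho_{i,v}(y),\qquad\text{with equality at }x=v.
\end{equation}
Thus $U_i$ is convex, nondecreasing and $1$-Lipschitz, with $U_i(0)=0$. We can write $U_i(x)=\int(x-y)_+\,d\nu_i$ for a measure $\nu_i$ on $[0,1)$.

Let $v\in(0,1)$ be a point at which $U_i$ is differentiable. The line $x\mapsto\int(x-y)\,d\rho_{i,v}$ supports $U_i$ at $v$, so $\rho_{i,v}$ and $(\nu_i)_v$ have the same mass and mean. Together with \eqref{eq:ic} for $x\le v$, this gives $\rho_{i,v}\preceq(\nu_i)_v$. Hence $\pi_i(v)\ge K_s((\nu_i)_v)$.

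Put $\nu=\frac1n\sum_i\nu_i$. Homogeneity and subadditivity give $q\le\frac1n\sum_i\pi_i$ almost everywhere. A type above $x$ can win only if one is present, so
\[
\sum_iS_x[\pi_i]\le1-F(x)^n=nS_x[G].
\]
This proves \eqref{eq:border}. By Fubini's theorem, expected payments sum to $n\int y(1-F(y))\,d\nu$, and expected utilities sum to $n\int\!\int_y^1(1-F(x))\,dx\,d\nu(y)$.

(b) By Lemma~\ref{lem:K}(b), $q$ is nondecreasing, and then \eqref{eq:border} gives $Q\le q\le1$. We use the following form of the theorem of \citet{border1991}: a nondecreasing $q:[0,1]\to[0,1]$ that satisfies \eqref{eq:border} is the interim winning probability of a symmetric allocation rule.

Choose minimizers $\rho_v$ for $K_s(\nu_v)$ measurably in $v$. This is possible because a Borel set with nonempty compact sections has a Borel selection \citep{brown1973}. Collect reports at time zero and pick a winner by Border's rule. If she reported $v$, draw $y$ from $\kappa_s\,d\rho_v/q(v)$, run the clock straight to $m(y)$, and offer her the item. Type $x$ reporting $v$ obtains at most
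\[
\int(x-y)_+\,d\rho_v\le\int(x-y)_+\,d\nu_v\le U(x).
\]
She obtains $U(x)$ by reporting truthfully and always accepting.

(c) Feasible measures have mass at most one. Along a maximizing sequence we may therefore assume that $s^j\to s$ and that $\nu^j$ converges weakly on $[0,1]$. Let $\nu$ be the limit with any atom at $1$ removed. Since $J$ is continuous and $J(1)=0$, the objective values converge to $\int J\,d\nu$. For all but countably many $v<1$ we have $\nu^j_v\to\nu_v$. Lower semicontinuity and Fatou's lemma give \eqref{eq:border}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
Let $(s,\nu)$ be optimal. Its value $\int J\,d\nu$ is positive, because a small atom at $1/2$ is feasible. Define
\[
Z(v)=\int(y-s)\,d\nu_v=(v-s)Q(v)-U(v).
\]
This function is right-continuous, nonincreasing on $[0,s]$ and nondecreasing on $[s,1)$. Let $b=\inf\{v<1:Z(v)>0\}$, with $b=1$ if the set is empty.

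We say that there is a \emph{pool} if some $v<b$ has $Q(v)>0$ and $Z(v)=0$. In that case, let $a$ be the infimum of such $v$. Then $a\ge s$, and $\nu_v$ is constant on $[a,b)$, with mean $s$ and some mass $k>0$. Claims (a)--(c) then follow from Lemma~\ref{lem:K}(a). So we must show that a pool exists.

We use one observation repeatedly. If a pair $(s',\nu')$ satisfies \eqref{eq:border} with the right side multiplied by $1-\delta$, then $(s',\nu'/(1-\delta))$ is feasible. Since $S_x[G]\le1$, an additive slack of $\delta$ at $x$ is enough. Put $\gamma_1=\gamma c(1)$, so that $\gamma|\xi|\ge\gamma_1K_s(\xi)$.

\textbf{Step 1: a pool exists if $b=1$.} Suppose not. Then $\bar y(\nu_v)<s$ whenever $v<1$ and $Q(v)>0$. For small $\varepsilon>0$, obtain $\nu^\varepsilon$ by removing from the top of $\nu$ the least mass that brings the mean to at most $s-\varepsilon$.

If $\bar y(\nu)<s$, nothing is removed for small $\varepsilon$. Otherwise $\bar y(\nu)=s<1$, and the removed part $\xi$ lies in $[v_\varepsilon,1)$ with $v_\varepsilon\to1$. From $\int(y-s+\varepsilon)\,d\xi=\varepsilon|\nu|$ we get $|\xi|=O(\varepsilon)$. As $J(1)=0$, the objective falls by $o(\varepsilon)$.

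Every nonzero $\nu^\varepsilon_v$ has mean at most $s-\varepsilon$. By Lemma~\ref{lem:K}(b) and (c),
\[
K_{s-\varepsilon}(\nu^\varepsilon_v)\le(1-\gamma_1\varepsilon)K_s(\nu_v^\varepsilon)\le(1-\gamma_1\varepsilon)\,q(v).
\]
So $(s-\varepsilon,\nu^\varepsilon/(1-\gamma_1\varepsilon))$ is feasible and, for small $\varepsilon$, strictly better. This is a contradiction.

\textbf{Step 2: the effect of raising $s$ when $b<1$.} Choose $x_0\le b<x_3<1$ so close to $b$ that $R=S_{x_3}[Q]$ satisfies
\[
\Gamma\,[F(x_3)-F(x_0)]\le\gamma R/2 .
\]
Let $\tilde\nu$ be any measure of mass at most one with $\nu_v\preceq\tilde\nu_v$ for all $v\ge x_3$. For $0<\varepsilon\le\bar y(\nu_{x_3})-s$, put $\tilde q(v)=K_s(\tilde\nu_v)$ and $\hat q(v)=K_{s+\varepsilon}(\tilde\nu_v)$. Lemma~\ref{lem:K} gives $\hat q\le\tilde q+\Gamma\varepsilon$ everywhere, and $\hat q\le\tilde q-\gamma\varepsilon Q\le q-\gamma\varepsilon Q$ on $[x_3,1)$. Therefore
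\begin{equation}\label{eq:raise}
S_x[\hat q]\le
\begin{cases}
(1-\gamma_1\varepsilon)S_x[q], & x\ge x_3,\\
S_x[\tilde q]-\gamma R\varepsilon/2, & x_0\le x<x_3,\\
S_x[\tilde q]+\Gamma\varepsilon, & x<x_0 .
\end{cases}
\end{equation}

\textbf{Step 3: a pool exists if $b<1$.} Suppose not. If $Q=0$ on $[0,b)$, take $\tilde\nu=\nu$ and $x_0=b$. Then $S_x[\hat q]=S_b[\hat q]$ for $x<b$. The first two lines of \eqref{eq:raise} give slack everywhere, and scaling up improves the objective, a contradiction.

Otherwise $\nu$ has mass below $s$. It follows that $b>s$, $U(s)>0$, $Z<0$ on $[s,b)$, and $Z>0$ on $(b,1)$. The ratio $U(v)/(v-s)$ has derivative $Z(v)/(v-s)^2$ almost everywhere. Its minimum $k_0$ over $(s,1]$ is therefore attained only at $b$.

Fix $x_0<b<x_3$ as in Step 2. For $k$ slightly above $k_0$, define
\[
\tilde U(v)=\max\{U(v),\,k(v-s)\},\qquad\Delta=\tilde U-U,\qquad I=\int_0^1|\Delta'|\,dv>0 .
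\]
This adds the option of buying at price $s$ with probability $k$. The function $\Delta$ is positive exactly on an interval $(x_1,x_2)$ that shrinks to $b$ as $k\downarrow k_0$, and $I\to0$. All $o(I)$ terms below refer to this limit and are uniform in $x$.

Let $\tilde\nu$ be the measure of the convex function $\tilde U$. For $v<x_1$ we have $\tilde\nu_v=\nu_v$. For $v\ge x_2$ we have $\nu_v\preceq\tilde\nu_v$, so $\tilde q\le q$ there. On $(x_1,x_2)$, the measure $\tilde\nu_v$ has mass $k$ and mean $s$, so $\tilde q=k$. Lemma~\ref{lem:K}(a) then gives, almost everywhere on this interval,
\[
\tilde q-q\le\Delta'-\gamma|Z|,\qquad Z=\Delta-(v-s)\Delta' .
\]
Since $0\le\Delta\le I$, the second identity gives $\int_{x_1}^{x_2}|Z|\,dv\ge(b-s)I-o(I)$. Since $f$ is continuous,
\[
\int_x^1\Delta'f\,dv=-f(b)\Delta(x)+o(I)\le o(I).
\]
Consequently, there is a constant $c_1>0$ such that, for $k$ near $k_0$,
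\[
S_x[\tilde q]\le S_x[q]+o(I)\ \text{ for all }x,\qquad S_x[\tilde q]\le S_x[q]-c_1I\ \text{ for }x<x_0 .
\]
The objective equals $-\int_0^1J'Q\,dv$. It changes by $-\int J'\Delta'\,dv$, which is $o(I)$ because $J'$ is continuous and $\int\Delta'\,dv=0$.

Now take $\varepsilon=c_1I/(2\Gamma)$ in \eqref{eq:raise}. All three lines give $S_x[\hat q]\le(1-c_2I)S_x[G]$ for a constant $c_2>0$. Scaling up raises the objective by an amount of order $I$, which exceeds the loss $o(I)$. This is a contradiction.

\textbf{Step 4: auctions that sell only to a highest-value bidder.} Suppose such an auction is optimal. By Proposition~\ref{prop:reduce}(a), its pair is optimal and satisfies $q\le G$ almost everywhere. It has a pool, on which $q=k\le G(a)$.

If $b=1$, then $S_x[q]\le(1-\delta)S_x[G]$ for some $\delta>0$ and all $x$, so scaling up is an improvement. If $b<1$, apply Step 2 with $\tilde\nu=\nu$ and $x_0\in(a,b)$. For $x<x_0$, constraint \eqref{eq:border} has slack at least $\int_{x_0}^b(G-G(a))\,dF>0$. For small $\varepsilon$, \eqref{eq:raise} gives slack everywhere, and scaling up is again an improvement.
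\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Let $h=(1-F)/f$, $\varphi=y-h$ and $\chi=y+F/f$. A log-concave density has log-concave $F$ and $1-F$ \citep{bagnoli2005}, so $\varphi'\ge1$ and $\chi'\ge1$. We first show that
\begin{equation}\label{eq:lc}
(1-y)\varphi'(y)\ge2h(y).
\end{equation}
Put $x=-(1-y)f'(y)/f(y)$. Then $(1-y)\varphi'=2(1-y)-xh$, so we need $(2+x)h\le2(1-y)$. This is clear if $x\le-2$. Otherwise, log-concavity gives $h\le(1-y)E$, where $E=\int_0^1e^{-xt}\,dt$. Convexity of the exponential gives $2E\le1+e^{-x}$. Hence $(2+x)E=2E+1-e^{-x}\le2$, which proves \eqref{eq:lc}.

With $z=y/(1+\mu y)$, we have $\Lambda_+=(1+\mu s)(z-z'h)$. As $z''<0$,
\[
\Lambda_+'\ge z'\varphi'\ge(1+\mu)^{-2}\ge(1-\mu)^2 .
\]
Also $\Lambda_+(0)<0$ and $\Lambda_+(1)=(1+\mu s)/(1+\mu)$.

Next let $z=y/(1-\mu y)$ and $B=2A/(1+\mu s)$. Put $\omega=\mu B=2\mu J(d)/(1+\mu d)$, which lies in $[0,1)$. Rearranging \eqref{eq:curves} gives $L=B+(1-\mu s)\,[z(1-F-\omega)-B]$. Therefore
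\[
\Lambda_-=(1-\mu s)\big[(1-\omega)(z-z'h)+\omega(z+z'F/f)\big].
\]
By \eqref{eq:lc},
\[
(z-z'h)'=z'\Big[\varphi'-\frac{2\mu h}{1-\mu y}\Big]\ge z'\varphi'\,\frac{1-\mu}{1-\mu y}\ge1-\mu .
\]
Also $(z+z'F/f)'=z'\chi'+z''F/f\ge1$. Thus $\Lambda_-'\ge(1-\mu)^2$, and $\Lambda_-(0)<0$ because $\omega<1$. The last claim follows by differentiating, at $y=d$, the identity
\begin{equation}\label{eq:LH}
L-A=(H-A)\,\kappa_+/\kappa_- .
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Fix an optimal starting price $s$, and define $Z$ as in the proof of Proposition~\ref{prop:shape}. Since $\kappa_s$ is the maximum of two affine functions, Jensen's inequality gives
\[
q(v)=\max\Big\{\int\kappa_-\,d\nu_v,\ \int\kappa_+\,d\nu_v\Big\}.
\]
The first term attains the maximum when $Z(v)\le0$, and the second when $Z(v)\ge0$.

\textbf{Step 1: an upper bound.} Let $\Lambda\ge0$ be bounded and nondecreasing, and put $M(y)=S_y[\Lambda]$. Let $v^*\in[0,1]$, and define $L$ by \eqref{eq:curves} with $A=M(v^*)$. Suppose that $M\ge L$ on $[0,v^*)$ and $M\ge H$ on $[v^*,1]$. Then every feasible $(s,\nu)$ satisfies
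\begin{equation}\label{eq:dual}
\int\Lambda G\,dF\ \ge\ \int\Lambda q\,dF\ \ge\ \int D\,d\nu\ \ge\ \int J\,d\nu ,
\end{equation}
where $D=\kappa_-(M-A)+\kappa_+A$ on $[0,v^*)$ and $D=\kappa_+M$ on $[v^*,1]$.

The first inequality follows from \eqref{eq:border}. For the second, use $q(v)\ge\int\kappa_-\,d\nu_v$ for $v<v^*$ and $q(v)\ge\int\kappa_+\,d\nu_v$ for $v\ge v^*$, and apply Fubini's theorem. The third holds because $D\ge J$ by \eqref{eq:curves}. All three are equalities if:
\begin{enumerate}[label={(\roman*)}]
\item $\int\Lambda q\,dF=\int\Lambda G\,dF$;
\item $Z\le0$ below $v^*$ and $Z\ge0$ above $v^*$;
\item $\nu$ is carried by the set where $M$ equals the relevant curve, $L$ or $H$.
\end{enumerate}

\textbf{Step 2: the starting price is not too low.} Let $r_0\in(0,1)$ be the zero of $\Lambda_+$, and suppose $s\le r_0$. Take $\Lambda=\max\{\Lambda_+,0\}$, $v^*=0$, $q=G\,\mathbf 1_{[r_0,1]}$ and $d\nu=dq/\kappa_+$. Then $Z\ge0$, the pair is feasible, and (i)--(iii) hold. So it is an optimal pair. But $\nu$ has full support on $[r_0,1)$, so there is no pool. This contradicts Proposition~\ref{prop:shape}. Hence $s>r_0$, and $\Lambda_+>0$ on $[s,1]$.

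\textbf{Step 3: ironing.} Fix $d\in[s,1]$. Let $T=L$ on $[0,d]$ and $T=H$ on $[d,1]$. By Lemma~\ref{lem:regular}, $\Lambda_-(d)\ge\Lambda_+(d)>0$, with strict inequality when $d>s$. Thus $\Lambda_-$ has a unique zero $r$, and $r\in(0,d)$.

Suppose $s<d<1$. For $\lambda\in[\Lambda_+(d),\Lambda_-(d)]$, let $a$ solve $\Lambda_-(a)=\lambda$, and let $b$ be the largest point of $[d,1]$ with $\Lambda_+(b)\le\lambda$. The quantity
\begin{equation}\label{eq:area}
\int_a^d(\Lambda_--\lambda)\,dF-\int_d^b(\lambda-\Lambda_+)\,dF
\end{equation}
is continuous and strictly decreasing in $\lambda$, and it goes from positive to negative. Its unique zero gives a solution of \eqref{eq:iron} with $r<a<d<b$. The same monotonicity bounds give
\begin{equation}\label{eq:width}
(1-\mu)^2(b-a)\le\Lambda_-(d)-\Lambda_+(d).
\end{equation}

For $d=s$ and $d=1$, set $a=b=d$ and $k=G(d)$. Then $r,a,b,k$ are continuous in $d$ on $[s,1]$. In the interior this follows from uniqueness. As $d\to s$, it follows from \eqref{eq:width}. As $d\to1$, the second integral in \eqref{eq:area} vanishes, hence so does the first, and $a\to1$.

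Define $\Lambda$ and a candidate winning probability $q^*$ by
\[
\begin{array}{c|cccc}
 & [0,r) & [r,a) & [a,b) & [b,1)\\ \hline
\Lambda & 0 & \Lambda_- & \lambda & \Lambda_+\\
q^* & 0 & G & k & G
\end{array}
\]
Both are nondecreasing. The function $q^*$ satisfies \eqref{eq:border} and condition (i). Moreover $M\ge T$, with equality on $[r,a]\cup[b,1]$.

Let $v^*$ solve $M(v^*)=A=H(d)$. If $s<d<1$, then $M(d)\ge A>H(b)=M(b)$, so $v^*\in[d,b)$. If $d=1$, then $v^*=1$. On $[d,v^*)$ we have $L\le A\le M$ by \eqref{eq:LH}. Hence the hypotheses of Step 1 hold for every $d\in(s,1]$.

\textbf{Step 4: the choice of $d$.} Let $d\nu=dq^*/\kappa_-$ on $[0,a]$ and $d\nu=dq^*/\kappa_+$ on $(a,1)$. Condition (iii) holds. On $[r,a)$, the identity $\int\kappa_-\,d\nu_v=G(v)$ reads
\[
(1-\mu v)U'+\mu U=(1-\mu s)G,\qquad U(r)=0,
\]
so $U=U_r$ on $[r,a]$. From $k=\int\kappa_-\,d\nu_a=Q(a)-\mu Z(a)/(1-\mu s)$ and $Z(a)=(a-s)Q(a)-U(a)$, we obtain
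\[
\frac{1-\mu a}{1-\mu s}\,Z(a)=k(a-s)-U_r(a)=:\zeta(d).
\]
The function $\zeta$ is continuous, and $\zeta(s)=-U_r(s)<0$.

Suppose $\zeta(1)\le0$, and take $d=1$. Then $Z\le0$ throughout, $q=q^*$, and (i)--(iii) hold. This gives an optimal pair without a pool, which is impossible. Therefore $\zeta(1)>0$, and some $d\in(s,1)$ has $\zeta(d)=0$. This is \eqref{eq:balance}.

For this $d$, the measure $\nu_a$ has mean $s$ and support $[r,a]$, so $r<s<a$. Also $Z\le0$ below $a$, $Z=0$ on $[a,b)$, and $Z\ge0$ from $b$ on. This gives (ii). Because $Z(a)=0$, we have $\int\kappa_+\,d\nu_a=\int\kappa_-\,d\nu_a$, and so $K_s(\nu_v)=q^*(v)$ for all $v<1$. The pair is feasible and attains the bound \eqref{eq:dual}. It is therefore optimal.

\textbf{Step 5: equilibrium.} Let $\rho_v$ be the measure of effective prices that the stated play of type $v$ generates, as in the proof of Proposition~\ref{prop:reduce}, when her rivals follow the stated strategies. Write $\delta_y$ for a unit atom at $y$.

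For $v\in[r,a)$, the stated stopping price equals $m(\bar y(\nu_v))$. Indeed, both prices give type $v$ utility $U(v)$ when she wins with probability $G(v)=Q(v)\kappa_s(\bar y(\nu_v))$, and her utility is strictly decreasing in the price. This price is continuous and strictly increasing in $v$. It equals $m(r)$ at $r$ and stays below $s$. So she does win with probability $G(v)$, and $\rho_v=Q(v)\,\delta_{\bar y(\nu_v)}$.

A type in $[a,b)$ wins at price $s$ with probability
\[
\frac{F(b)^n-F(a)^n}{n\,[F(b)-F(a)]}=k,
\]
so $\rho_v=k\,\delta_s$.

If $b<1$, the raise price solves $G(b)[c(e-s)b-e]=k(b-s)=U(b)$. As above, this means $e=m(\bar y(\nu_b))$, and so $e<m(b)$. A type $v\ge b$ pays $e$ if all rivals are below $b$. She pays $m(x)$ if the highest rival has value $x\in(b,v)$. Hence $\rho_v=Q(b)\,\delta_{\bar y(\nu_b)}+\nu|_{(b,v]}$.

In every case $\rho_v\preceq\nu_v$. So each type $x$ obtains $U(x)$, and she obtains at most $U(x)$ by imitating another type, even if she may then refuse. Two kinds of deviation remain. Stopping the descending clock above all equilibrium stopping prices raises the price without raising the winning probability above $G(a)$, so it is not profitable. After raising, no exit rule does better than staying to the end and refusing unprofitable purchases, and this yields $\int(x-y)_+\,d\rho_1\le U(x)$. The strategies thus form an equilibrium, with revenue $n\int J\,d\nu$.
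\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curved}]
Put $t=|m(y)-s|$. Then $y=(s\pm t)/c(t)$ and $\kappa_s=1/c(t)$, with the upper sign for $y>s$ and the lower sign for $y<s$. Differentiation gives
\[
|\kappa_s'(y)|=\Big(\frac{c(t)}{|c'(t)|}+t\pm s\Big)^{-1},\qquad
\frac{d}{dt}\Big(\frac{c}{|c'|}+t\Big)=\frac{c\,c''}{(c')^2}.
\]
So $\kappa_s$ is convex on $[0,1]$ if $c$ is concave. If $c$ is convex, $\kappa_s$ is concave on each of $[0,s]$ and $[s,1]$.

(a) By Jensen's inequality, a point mass at the mean attains $K_s(\nu_v)$.

(b) For $v\le s$, concavity shows that $\nu_v$ itself attains $K_s(\nu_v)$, so $dq=\kappa_s\,d\nu$ there. For $v\ge b$, note that $b>s$. Let $\psi$ equal $\kappa_s$ on $[b,1]$, and let it equal the line through $(s,1)$ and $(b,\kappa_s(b))$ on $[0,b]$. Then $\psi$ is concave and $\psi\le\kappa_s$. The restriction of $\nu$ to $[0,b)$ has mass $k$ and mean $s$. Hence every $\rho\preceq\nu_v$ satisfies
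\begin{equation}\label{eq:english}
\int\kappa_s\,d\rho\ge\int\psi\,d\rho\ge\int\psi\,d\nu_v=k+\int_{[b,v]}\kappa_s\,d\nu .
\end{equation}
The contraction $k\,\delta_s+\nu|_{[b,v]}$ attains this bound, and it gives the stated prices.

(c) Assume $b<1$. On $[s,1]$, the function $m$ is the inverse of the increasing convex function $p\mapsto p/c(p-s)$, so it is concave. We have $J/\kappa_s=m(1-F)$. With $h$ and $\varphi$ as in the proof of Lemma~\ref{lem:regular}, its virtual value $\Lambda=m-m'h$ satisfies $\Lambda'=m'\varphi'-m''h>0$.

Keep $\nu$ fixed on $[0,b)$. By \eqref{eq:english}, any right-continuous nondecreasing $\tilde q\ge k$ on $[b,1)$ is generated by $d\tilde\nu=d\tilde q/\kappa_s$ there. The contribution of $[b,1)$ to the objective is then $\int_b^1\Lambda\,(\tilde q-k)\,dF$.

Let $g(x)=S_x[G]+k[F(x)-F(b)]$ on $[b,1]$. This function increases while $G<k$ and decreases afterwards, and $g(b)\ge S_b[q]\ge g(1)$. So there is $b'\in[b,1]$ with $G(b')\ge k$ and $g(b')=S_b[q]$. Let $\tilde q=k$ on $[b,b')$ and $\tilde q=G$ on $[b',1)$. Then $S_b[\tilde q]=S_b[q]$, so the constraints with $x\le b$ are unchanged. Those with $x\ge b'$ bind. Those in between hold because $S_x[\tilde q]-S_x[G]$ is convex in $F(x)$ on $[b,b']$ and nonpositive at both ends.

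Finally, $S_x[\tilde q]\ge S_x[q]$ on $[b,1]$. For $x\ge b'$ this is feasibility of $q$, and for $x<b'$ it follows from $q\ge k$. The objective changes by
\[
\int_b^1\Lambda'(x)\,\big(S_x[\tilde q]-S_x[q]\big)\,dx\ge0 ,
\]
so optimality forces $q=\tilde q$. By the definition of $b$, we have $q>k$ on $(b,1)$, and hence $b'=b$.

Thus \eqref{eq:border} binds for every $x\ge b$, which means that almost surely the highest bidder wins when her value exceeds $b$. Charge her $m(x)$ when the second-highest value $x$ exceeds $b$. Otherwise charge $s$ with probability $k/G(b)$ and $m(b)$ with the remaining probability. This reproduces the prices in (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
(a) Keep the optimal $s$ and the notation of the proof of Proposition~\ref{prop:linear}. The function $d\mapsto G(d)(d-s)-U_{r(d)}(d)$ is continuous. It is negative at $s$ and equals $\zeta(1)>0$ at $1$. Let $d\in(s,1)$ be a zero, and let $r,a,b,M,T$ be the objects of Step 3 for this $d$.

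Put $q=G\,\mathbf 1_{[r,1]}$, with $d\nu=dq/\kappa_-$ on $[0,d]$ and $d\nu=dq/\kappa_+$ on $(d,1)$. As in Step 4, $Z(d)=0$ and $K_s(\nu_v)=q(v)$. The argument of Step 5, with an empty lottery band at $d$ and $e=s$, shows that $\nu$ arises in an equilibrium of the Istanbul Flower Auction with reserve price $m(r)$.

On $[0,d]$ we have $J=\kappa_-L+A(\kappa_+-\kappa_-)$, and the last term integrates to zero against $\nu$ because $Z(d)=0$. So this auction earns $n\int T\,dq$. By \eqref{eq:dual}, the optimum is at most $n\int\Lambda G\,dF=n\int M\,dq$. The shortfall is therefore at most $n\int_a^b(M-T)\,dG$.

By Lemma~\ref{lem:regular}, the jump $\eta=\Lambda_-(d)-\Lambda_+(d)$ satisfies
\[
\eta=\frac{2\mu(d-s)}{(1+\mu s)(1-\mu d)}\,\Lambda_+(d)\le\frac{2\mu}{1-\mu}.
\]
On $[a,b]$, the virtual value $-T'/f$ is within $\eta$ of $\lambda$, so $M-T\le\eta\,[F(b)-F(a)]$. Also $G(b)-G(a)\le(n-1)[F(b)-F(a)]$, and \eqref{eq:width} gives $F(b)-F(a)\le\bar f\eta/(1-\mu)^2$. Multiplying these bounds proves the claim.

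(b) Put $\mu=-c'(0)$ and $\mu_0=1-c(1)\le\mu$. Use superscripts to indicate the time cost, with linear costs truncated at zero. Convexity gives $c(t)\le1-\mu_0t$ on $[0,1]$. Any sale that is possible under $c$ can therefore be reproduced, with the same price and freshness, at a weakly later time under the linear cost $\mu_0$. By Lemma~\ref{lem:kappa}(a), $\kappa^c_s\ge\kappa_s^{\mu_0}$. The formulas for $\kappa_\pm$ give
\[
\frac{\kappa_s^{\mu}}{\kappa_s^{\mu_0}}\le\max\Big\{\frac{1+\mu}{1+\mu_0},\frac{1-\mu_0}{1-\mu}\Big\}=\frac{c(1)}{1-\mu}.
\]
So if $(s,\nu)$ is feasible under $c$, then $(s,\nu\,(1-\mu)/c(1))$ is feasible under the linear cost $\mu$. The auction of Proposition~\ref{prop:linear} for rate $\mu$ thus earns at least $(1-\mu)/c(1)$ times the optimum under $c$.

Run that auction under $c$ with a clock that has moved a distance $(1-c(t))/\mu$ by time $t$. Its speed is $|c'(t)|/\mu\le1$, and it covers any distance up to one in finite time because $c$ tends to zero. The payoff from buying at each price is the same as in the linear model. Hence the equilibrium and the revenue are also the same.
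\end{proof}

\end{document}
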